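\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\OY}{O_{\mathcal Y}}

\title[NLS solitons in a slowly varying medium]{A short proof of the global dynamics of NLS solitons\\ in a slowly varying medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

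\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz's theorem on the passage of a soliton through a slowly
varying medium for the equation $iu_t+u_{xx}+a(\ve x)|u|^{m-1}u=0$, $2\le m<5$. It uses one
explicit profile, two modulation parameters and one energy estimate, valid on the whole time
axis. The final error is $O(\ve^2)$ for every $m\in[2,5)$; the original bound was $O(\ve)$
for $m<3$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{aNLS}
iu_t+u_{xx}+a(\ve x)|u|^{m-1}u=0\quad\hbox{in }\R_t\times\R_x,\qquad 2\le m<5,
\end{equation}
where $\ve>0$ is small. Let $Q$ be the positive even solution of $Q''-Q+Q^m=0$ in $H^1(\R)$,
and let $Q_c(x):=c^{1/(m-1)}Q(\sqrt c\,x)$. If $a\equiv1$, then for every $v_0>0$ the
\emph{soliton}
\[
R(t,x):=Q(x-v_0t)\,e^{\frac i2v_0x}\,e^{i(1-\frac14v_0^2)t}
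\]
solves \eqref{aNLS}.

\subsection{Statement of the problem, historical review}
Suppose instead that $a$ increases from $1$ to $2$, and send in the soliton $R$ from
$x=-\infty$. One wants to know whether this determines a solution, and what comes out on the
other side. Formal perturbation theories for slowly varying solitons were developed by Kaup
and Newell \cite{KN} and by Grimshaw \cite{Gr}. For \eqref{aNLS}, both questions were
answered rigorously by Mu\~noz \cite[Theorem A]{Mu1}. Our aim is a simpler proof of that
theorem.

\subsection{Setting and hypotheses}
We fix $m\in[2,5)$, $v_0>0$ and $a\in C^3(\R)$ such that, for some $K,\mu>0$,
\begin{equation}\label{ahyp}
a'\ge0,\qquad a(-\infty)=1,\qquad a(+\infty)=2,\qquad
|a^{(j)}(r)|\le Ke^{-\mu|r|}\quad(j=1,2,3).
\end{equation}
Every coefficient allowed in \cite[Theorem A]{Mu1} satisfies \eqref{ahyp}. Put
$f(u):=|u|^{m-1}u$ and $F(u):=\frac1{m+1}|u|^{m+1}$. Mass, energy and momentum are normalized
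by
\[
M[u]:=\frac12\int|u|^2,\qquad E_a[u]:=\frac12\int|u_x|^2-\int a(\ve x)F(u),\qquad
P[u]:=\frac12\ima\int\bar uu_x .
\]
Let $\la_0:=\frac{5-m}{m+3}$. We define the following functions of the slow position
$r\in[-\infty,+\infty]$:
\begin{equation}\label{par}
k:=a^{\frac2{5-m}},\qquad c:=k^2,\qquad v:=\big(v_0^2+4\la_0(c-1)\big)^{1/2},\qquad
\omega:=c+\tfrac14v^2,
\end{equation}
\begin{equation}\label{Psi}
\Psi(r,y):=k(r)^{1/2}\,Q(k(r)y)\,e^{\frac i2v(r)y}.
\end{equation}
Thus $\Psi(r)$ is the soliton of the constant medium $a(r)$ which has the mass and the energy
of $R$. With $\omega_0:=1+\frac14v_0^2$ and
\[
\la_\infty:=2^{-\frac1{m-1}},\qquad c_\infty:=2^{\frac4{5-m}},\qquad
v_\infty:=\big(v_0^2+4\la_0(c_\infty-1)\big)^{1/2},
\]
its two limits satisfy
\begin{equation}\label{ends}
R(t,x)=e^{i\omega_0t}\,\Psi(-\infty,x-v_0t),\qquad
\Psi(+\infty,y)=\la_\infty Q_{c_\infty}(y)e^{\frac i2v_\infty y}.
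\end{equation}

\subsection{Previous analytic results}
For a slowly varying linear potential, the motion of a soliton over times of order
$\ve^{-1}$ was justified by Bronski and Jerrard \cite{BJ} and by Fr\"ohlich, Gustafson,
Jonsson and Sigal \cite{FGJS}; see \cite{AC} for a recent result of this type. Holmer and
Zworski \cite{HZ} obtained an error $\ve^{2-\delta}$ up to times of order
$\delta\ve^{-1}|\log\ve|$. Naumkin and Rapha\"el \cite{NR} constructed solitons which escape
from a potential.

The only proof of Theorem A below that we know of is the one in \cite{Mu1}. It divides time
into three regimes, each with its own modulation and its own energy argument. In the middle
regime it follows the method of Martel and Merle \cite{MM}: an approximate solution with four
parameters is built by solving one or two linearized elliptic systems, according to the value
of $m$. Existence comes from compactness, and uniqueness from a fourth energy argument. The
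sequel \cite{Mu2} carries the same scheme one order further, in order to study lower bounds
on the defect.

\subsection{Main Results}

\begin{thma}
Assume \eqref{ahyp}, $2\le m<5$ and $v_0>0$. There are $K,\ve_0>0$ such that the following
statements are true whenever $0<\ve<\ve_0$.
\begin{enumerate}
\item \emph{Existence and uniqueness.} Exactly one solution $u\in C(\R,H^1(\R))$ of
\eqref{aNLS} satisfies
\begin{equation}\label{lim}
\lim_{t\to-\infty}\|u(t)-R(t)\|_{H^1(\R)}=0.
\end{equation}
Its mass is $M[Q]$ and its energy is $(\frac14v_0^2-\la_0)M[Q]$.
\item \emph{The outgoing soliton.} There are $\rho,\gamma\in C^1(\R,\R)$ such that
\[
w(t,x):=u(t,x)-\la_\infty Q_{c_\infty}(x-v_\infty t-\rho(t))\,
e^{\frac i2v_\infty x}e^{i\gamma(t)}
\]
obeys, for every $t\ge K\ve^{-1}|\log\ve|$,
\begin{equation}\label{main}
\|w(t)\|_{H^1(\R)}+|\rho'(t)|+|\gamma'(t)-c_\infty+\tfrac14v_\infty^2|\le K\ve^2 .
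\end{equation}
\end{enumerate}
\end{thma}

\begin{rem}
This contains \cite[Theorem A]{Mu1}. There, \eqref{main} is stated for
$t\ge\frac1{2v_0}\ve^{-1-1/100}$, with $\ve$ in place of $\ve^2$ when $m<3$, and with
$a\in C^4$ when $m\ge3$. We do not treat the variants of \cite{Mu1} for decreasing
coefficients or in dimension two, and we make no claim about lower bounds for $w$.
\end{rem}

\subsection{Main ideas of the proof}
Three choices shorten the argument.

\emph{Scaling and velocity are functions of the position.} They are given by \eqref{par}, so
only position and phase are modulated. The error terms in the energy estimate carry the
factor $\ve e^{-\mu|r|}$, whose integral over all times is bounded. There is therefore no
need to divide the time axis.

\emph{The profile is explicit.} We insert $Q$ into a Liouville change of variables. The
variable nonlinearity then cancels exactly, and the residual is $O(\ve^2)$ without inverting
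any operator. This classical transformation was used in \cite{BPVT} to find exact standing
waves of inhomogeneous cubic equations. To first order in $\ve$, our profile agrees with the
one in \cite{Mu1}, up to a translation and a phase.

\emph{The residual is kept inside the energy.} A residual of size $\ve^2$, acting for a time
$\ve^{-1}$, would seem to produce an error $\ve$. We work with the exact Hamiltonian of the
equation for the error, in which the residual appears as a linear term. Only the time
derivative of the residual, which is $O(\ve^3)$, then acts as a source. This replaces the
second order corrector of \cite{Mu1}. Linear corrections of an energy are a familiar device,
and the gain is the same one that is obtained in \cite{HZ} by solving a linear equation.

The other ingredients are borrowed. The laws \eqref{par} and the use of the sign of $a'$ come
from \cite{Mu1}, and the quadratic part of the functional from \cite{We2,FGJS}. As in
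\cite{Ma,Mu1}, uniqueness begins by showing that the convergence \eqref{lim} is exponential.
We finish it, and obtain existence at the same time, by a contraction from infinity in the
manner of \cite{BW}. The only results used without proof are the Cauchy theory and
Weinstein's coercivity inequality for the constant coefficient equation. Both are stated in
Section \ref{S3}.

\medskip
\noindent{\bf Notation.} Constants $K$ depend only on $m$, $v_0$ and $a$, and may change from
line to line. We write $\|\cdot\|$ for the $H^1(\R)$ norm, $p\cdot q:=\re(p\bar q)$ for
$p,q\in\C$, and $\ip pq:=\int p\cdot q$. Derivatives of $f$ are taken on $\C\simeq\R^2$. The
function $F$ is convex, $f$ is its gradient, and $f'$ is locally Lipschitz because $m\ge2$.

\medskip
Section \ref{S2} reduces Theorem A to two propositions. They are proved in Section \ref{S3}
and Appendix \ref{A}.

\section{Proof of Theorem A}\label{S2}

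\noindent{\bf Step 1. Exponentially convergent solutions.} Let $\nu:=\frac14\mu v_0\ve$.

\begin{prop}[Existence and conditional uniqueness]\label{P1}
For small $\ve>0$, exactly one solution $u\in C(\R,H^1)$ of \eqref{aNLS} satisfies
$\|u(t)-R(t)\|=O(e^{2\nu t})$ as $t\to-\infty$. Here the implied constant may depend on $u$
and $\ve$.
\end{prop}

\noindent{\bf Step 2. Control for all times.}

\begin{prop}[Global dynamics]\label{P2}
Let $\ve>0$ be small, and let $u\in C(\R,H^1)$ be any solution of \eqref{aNLS} satisfying
\eqref{lim}. There are $X,\theta\in C^1(\R,\R)$ such that $X(t)-v_0t$ and
$\theta(t)-\omega_0t$ tend to $0$ as $t\to-\infty$ and such that, for all $t\in\R$ and with
$r=\ve X(t)$,
\begin{align}
|X'-v(r)|+|\theta'-\omega(r)|&\le K\ve^2\min(1,e^{\mu r/2}),\label{P2a}\\
\|u(t)-e^{i\theta}\Psi(r,\cdot-X)\|&\le K\ve^2\min(1,e^{\mu r/2})+K\ve e^{-\mu|r|}.\label{P2b}
\end{align}
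\end{prop}

\noindent{\bf End of proof of Theorem A.} By \eqref{ahyp}--\eqref{Psi}, for $\pm r\ge0$ we have
\begin{equation}\label{tails}
|v(r)-v(\pm\infty)|+|\omega(r)-\omega(\pm\infty)|+\|\Psi(r)-\Psi(\pm\infty)\|\le Ke^{-\mu|r|}.
\end{equation}

(1) Proposition \ref{P1} gives existence. Let $u$ be any solution satisfying \eqref{lim}. As
$t\to-\infty$ we have $X=v_0t+o(1)$, hence $e^{\mu r/2}=O(e^{2\nu t})$. By \eqref{P2a} and
\eqref{tails}, $X'-v_0$ and $\theta'-\omega_0$ are $O(e^{2\nu t})$. Integrating from
$-\infty$, so are $X-v_0t$ and $\theta-\omega_0t$. Now \eqref{ends}, \eqref{P2b} and
\eqref{tails} give $\|u(t)-R(t)\|=O(e^{2\nu t})$. Thus $u$ is the solution of Proposition
\ref{P1}.

Mass and energy are conserved, so they can be computed in the limit $t\to-\infty$. The
relations $Q'^2=Q^2-2F(Q)$ and $\int(Q'^2+Q^2)=\int Q^{m+1}$ give
$\frac12\int Q'^2-\int F(Q)=-\la_0M[Q]$, and the stated values follow.

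(2) Since $v\ge v_0$, \eqref{P2a} gives $X'\ge v_0/2$. Let $t_0$ be the zero of $X$. Then
\[
v_0t_0=\int_{-\infty}^{t_0}(v_0-X')\,dt\le K\ve^2\int_{-\infty}^{t_0}e^{\mu\ve X/2}\,dt\le K\ve .
\]
Hence $X(t)\ge\frac12v_0(t-1)$ for $t\ge1$, and $e^{-\mu r}\le\ve^2$ for
$t\ge1+\frac4{\mu v_0}\ve^{-1}|\log\ve|$. Put
\[
\rho:=X-v_\infty t,\qquad \gamma:=\theta-\tfrac12v_\infty X .
\]
By \eqref{ends}, $w=u-e^{i\theta}\Psi(+\infty,\cdot-X)$. Since
$\omega(+\infty)-\frac12v_\infty^2=c_\infty-\frac14v_\infty^2$, estimate \eqref{main} follows
from \eqref{P2a}--\eqref{tails}. \qed

\section{Proof of Proposition \ref{P2}}\label{S3}

\noindent{\bf Step 1. Preliminaries.}

\subsection{Cauchy problem}
For every datum in $H^1$, equation \eqref{aNLS} has a unique solution
$u\in C(\R,H^1)\cap C^1(\R,H^{-1})$, and $M[u]$ and $E_a[u]$ are constant; see
\cite[Chapters 3, 4 and 6]{Caz}. Moreover,
\begin{equation}\label{dP}
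\frac d{dt}P[u]=\ve\int a'(\ve x)F(u).
\end{equation}
Indeed, if $J$ is a frequency cut-off, then $\frac d{dt}P[Ju]=-\ip{Ju_x}{J(a(\ve x)f(u))}$.
Integrate in time, remove the cut-off and integrate by parts in $x$.

\subsection{The linearized operator}
The operator $\cL\zeta:=-\zeta''+\zeta-f'(Q)\zeta$ is real-linear and symmetric, and
$\cL(iQ)=\cL Q'=0$. By Weinstein \cite{We1,We2}, for $1<m<5$ one has
$\|\zeta\|^2\le K\ip{\cL\zeta}\zeta$ whenever $\ip\zeta Q=\ip\zeta{iQ}=\ip\zeta{Q'}=0$.
Splitting off these three directions, we get for all $\zeta\in H^1$
\begin{equation}\label{We}
\|\zeta\|^2\le K\ip{\cL\zeta}\zeta+K\big(\ip\zeta Q^2+\ip\zeta{iQ}^2+\ip\zeta{Q'}^2\big).
\end{equation}
We also recall that $|Q'|\le Q$ and $|Q^{(j)}(y)|\le K_je^{-|y|}$.

\bigskip
\noindent{\bf Step 2. Construction of the approximate solution.}

\subsection{The profile}
From now on $k,c,v,\omega$ and $g:=e^{-\mu|r|}$ are evaluated at $r\in\R$, unless another
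argument is shown. Define the action
\[
S_r(\psi):=\frac12\int|\psi_y|^2-\int a(r+\ve y)F(\psi)+\omega M[\psi]-vP[\psi],
\]
whose gradient is
\[
\nabla S_r(\psi)=-\psi_{yy}+\omega\psi+iv\psi_y-a(r+\ve y)f(\psi).
\]
Suppose that $X'=v$, $\theta'=\omega$ and $r=\ve X$. Then $e^{i\theta}\Phi(r,x-X)$ solves
\eqref{aNLS} if and only if $\nabla S_r(\Phi)=i\ve v\Phi_r$. To solve this equation
approximately, set
\[
\kappa(r,s):=k(r)^{1-\la_0}k(r+s)^{\la_0},\qquad
\xi:=y\int_0^1\kappa(r,\tau\ve y)\,d\tau,\qquad b:=-\frac{vk'}{4k},
\]
and
\begin{equation}\label{Phi}
\Phi:=We^{i\Theta},\qquad W:=k\,\kappa(r,\ve y)^{-1/2}\,Q(\xi),\qquad
\Theta:=\tfrac12vy+\ve by^2 .
\end{equation}
These are functions of $(\ve,r,y)$, and $\Phi=\Psi$ at $\ve=0$. In the next lemma it is
convenient to allow both signs of $\ve$.

\begin{lem}[Properties of the profile]\label{L1}
Let $|\ve|\le\frac1{2\mu}$. The map $r\mapsto\Phi$ is $C^2$ with values in $H^1$, and
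\begin{equation}\label{L1a}
\|\Phi\|_{H^2}\le K,\qquad \|\Phi_r\|+\|a'(r+\ve y)f(\Phi)\|_{L^2}\le Kg,\qquad
\|\Phi-\Psi\|\le K|\ve|g .
\end{equation}
There is a function $\cR$, of class $C^1$ in $r$ with values in $L^2$, such that
\begin{equation}\label{L1b}
\nabla S_r(\Phi)-i\ve v\Phi_r=\ve^2\cR,\qquad \|\cR\|_{L^2}+\|\cR_r\|_{L^2}\le Kg .
\end{equation}
Finally,
\begin{equation}\label{L1c}
|M[\Phi]-M[Q]|\le K\ve^2g,\qquad |\ip\cR{i\Phi}|+|\ip\cR{\Phi_y}|\le K|\ve|g .
\end{equation}
\end{lem}

\begin{proof}
\emph{Size of the derivatives.} Write $\OY(\delta)$ for a function bounded by
$K\delta(1+|y|)^Ke^{-|y|/2}$. Since $\kappa\ge1$, we have $|\xi|\ge|y|$. The function $W$ is
$C^3$ in $(\ve,r,y)$. Each of its derivatives of order at most three is a sum of products of
bounded factors, a power of $y$, and some $Q^{(j)}(\xi)=O(e^{-|y|})$. So it is $\OY(1)$. If
at least one derivative is taken in $\ve$ or $r$, every product has a factor bounded by
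\begin{equation}\label{ag}
K\max_{1\le j\le3}\ \max_{|s|\le|\ve y|}|a^{(j)}(r+s)|\le Kge^{|y|/2},
\end{equation}
and the derivative is $\OY(g)$. Since $v',v'',b,b',b''$ are continuous and $O(g)$, the same
bounds hold for $\Phi$, provided at most two derivatives are taken in $r$. This proves the
regularity of $\Phi$ and \eqref{L1a}.

\emph{The residual.} Below, $\kappa$ and its derivatives are evaluated at $s=\ve y$. We have
$\xi_y=\kappa$ and, by the choice of $\la_0$,
\[
\kappa^{\frac{m+3}2}=k^{m-1}a(r+s).
\]
When $W$ is differentiated twice in $y$, the terms containing $Q'(\xi)$ cancel. Using
$Q''=Q-Q^m$ we obtain the exact identity
\[
W_{yy}+a(r+\ve y)W^m=\big(\kappa^2+\ve^2\kappa^{1/2}(\kappa^{-1/2})_{ss}\big)W .
\]
Furthermore $\omega+\Theta_y^2-v\Theta_y=c+4\ve^2b^2y^2$. Since $\frac12vv'=\la_0c'$, we also
have $\ve v\Theta_r=\la_0c's+\ve^2vb'y^2$. Therefore
\[
\nabla S_r(\Phi)-i\ve v\Phi_r=e^{i\Theta}\big(AW-i\ve B\big),
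\]
where
\begin{align*}
A&=\big[c+\la_0c's-\kappa^2\big]
+\ve^2\big[(4b^2+vb')y^2-\kappa^{1/2}(\kappa^{-1/2})_{ss}\big],\\
B&=vW_r+2bW+4byW_y .
\end{align*}
Now $c+\la_0c's$ is the first order Taylor polynomial in $s$ of
$\kappa^2=c(r)^{1-\la_0}c(r+s)^{\la_0}$. At $\ve=0$ we have
$W_r=\frac{k'}k(\frac12W+yW_y)$, so $B=0$ there by the definition of $b$. Hence the identity
in \eqref{L1b} holds with
\begin{align*}
e^{-i\Theta}\cR={}&\Big[(4b^2+vb')y^2-\kappa^{1/2}(\kappa^{-1/2})_{ss}
-y^2\int_0^1(1-\tau)(\kappa^2)_{ss}(r,\tau\ve y)\,d\tau\Big]W\\
&-i\int_0^1B_\ve(\tau\ve,r,y)\,d\tau .
\end{align*}
This formula contains at most two derivatives of $a$ and of $W$. So $\cR$ is $C^1$ in
$(\ve,r)$, and by the first paragraph and \eqref{ag}, the functions $\cR$, $\cR_r$ and
$\cR_\ve$ are $\OY(g)$.

\emph{Parity.} The substitution $(\ve,y)\mapsto(-\ve,-y)$ preserves $W$ and changes the sign
of $\Theta$. It therefore turns $\Phi$ and $\cR$ into their complex conjugates. Consequently
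$M[\Phi]$ is even in $\ve$, while $\ip\cR{i\Phi}$ and $\ip\cR{\Phi_y}$ are odd in $\ve$. The
second $\ve$-derivative of $M[\Phi]$ and the first $\ve$-derivatives of these two products
are $O(g)$. Since $M[\Psi]=M[Q]$, this gives \eqref{L1c}.
\end{proof}

\medskip
\noindent{\bf Step 3. Stability.}

\subsection{Modulation}
Let $\ve>0$ be small, and let $u$ be a solution satisfying \eqref{lim}. In particular
$M[u]=M[Q]$. Given $\theta$ and $X$, put
\[
r:=\ve X,\qquad \psi(t,y):=e^{-i\theta}u(t,y+X),\qquad z:=\psi-\Phi(r).
\]
We determine $\theta$ and $X$ by the two conditions
\begin{equation}\label{orth}
\ip z{i\Phi}=\ip z{\Phi_y}=0 .
\end{equation}
The left-hand sides are $C^1$ in $(t,\theta,X)$. By \eqref{L1a}, their Jacobian matrix with
respect to $(-\theta,X)$ differs by $O(\ve+\|z\|)$ from the Gram matrix of $(i\Psi,\Psi_y)$.
The latter is bounded and has determinant $k^2\|Q\|_{L^2}^2\|Q'\|_{L^2}^2$. So the Jacobian
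is uniformly invertible when $\ve+\|z\|$ is small.

For the choice $(\theta,X)=(\omega_0t,v_0t)$ we have $\|z\|\to0$ as $t\to-\infty$, by
\eqref{ends}, \eqref{lim}, \eqref{tails} and \eqref{L1a}. The implicit function theorem thus
gives a $C^1$ solution $(\theta(t),X(t))$ of \eqref{orth} for all sufficiently negative $t$,
with
\[
|\theta-\omega_0t|+|X-v_0t|+\|z\|\to0\quad\hbox{as }t\to-\infty .
\]
Let $(-\infty,T^*)$ be the largest interval to which this solution continues with
$\|z\|\le\ve$. We work on this interval. Put
\[
\alpha:=\theta'-\omega,\qquad \beta:=X'-v,\qquad \cG:=\nabla S_r(\psi)-i\ve v\Phi_r .
\]
Equation \eqref{aNLS} becomes $\psi_t=-i\nabla S_r(\psi)-i\alpha\psi+\beta\psi_y$ in
$H^{-1}$, that is,
\begin{equation}\label{eqz}
z_t=-i\cG-i\alpha\psi+\beta(\psi_y-\ve\Phi_r).
\end{equation}
By \eqref{L1b}, $\|\cG\|_{H^{-1}}\le K(\ve^2g+\|z\|)$. Differentiating \eqref{orth} in time,
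we find that the Jacobian above maps $(-\alpha,\beta)$ to a vector of size
$O(\|\cG\|_{H^{-1}}+\|z\|)$. Hence
\begin{equation}\label{mod}
|\alpha|+|\beta|+\|\cG\|_{H^{-1}}\le K(\ve^2g+\|z\|).
\end{equation}
In particular $X'\ge v_0/2$.

\subsection{Energy functional for $z$}
Define
\begin{equation}\label{F}
\cF(r,z):=S_r(\Phi+z)-S_r(\Phi)-\ve v\ip{i\Phi_r}z .
\end{equation}
Its gradient in $z$ is $\cG$. With $V:=F(\Phi+z)-F(\Phi)-f(\Phi)\cdot z$, which is
nonnegative by convexity, \eqref{L1b} gives
\begin{equation}\label{F2}
\cF=\ve^2\ip\cR z+\frac12\int|z_y|^2+\omega M[z]-vP[z]-\int a(r+\ve y)V .
\end{equation}

\begin{lem}[Coercivity]\label{L2}
There are constants $K_1,K_2>0$ such that $\|z\|^2\le K_1\cF+K_2\ve^4g^2$.
\end{lem}

\begin{proof}
We have $V=\frac12f'(\Phi)z\cdot z+O(|z|^3)$, and
$a(r+\ve y)f'(\Phi)=a(r)f'(\Psi)+O(\ve)$ uniformly in $y$. Write
$z(y)=k^{1/2}\zeta(ky)e^{\frac i2vy}$, so that $\|\zeta\|$ and $\|z\|$ are comparable. Since
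$a(r)k^{(m-1)/2}=c$ and $\|z\|\le\ve$, formula \eqref{F2} becomes
\[
\cF=\tfrac12c\,\ip{\cL\zeta}\zeta+O\big(\ve^2g\|z\|+\ve\|z\|^2\big).
\]
By \eqref{orth} and \eqref{L1a}, both $\ip\zeta{iQ}=\ip z{i\Psi}$ and
$k\ip\zeta{Q'}=\ip z{\Psi_y-\frac i2v\Psi}$ are $O(\ve\|z\|)$. Conservation of mass gives
$\ip z\Phi=M[Q]-M[\Phi]-M[z]$. Hence, by \eqref{L1c},
\[
\ip\zeta Q=\ip z\Psi=O(\ve^2g+\ve\|z\|).
\]
The lemma now follows from \eqref{We} and Young's inequality.
\end{proof}

\begin{lem}[Time derivative]\label{L3}
Let $\eta:=\ve^2+\|z\|$ and $D:=\int a'(r+\ve y)V\ge0$. Then
\[
\frac d{dt}\cF=-\ve vD+O(\ve g\eta^2).
\]
\end{lem}

\begin{proof}
Here $a$ and $a'$ are evaluated at $r+\ve y$. Because $\ip\cG{i\cG}=0$, the chain rule and
\eqref{eqz} give
\begin{equation}\label{dF}
\frac d{dt}\cF=\ve(v+\beta)\,\partial_r\cF-\alpha\ip\cG{i\psi}+\beta\ip\cG{\psi_y}
-\ve\beta\ip\cG{\Phi_r},
\end{equation}
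where $\partial_r$ is taken at fixed $z$, and where
\begin{equation}\label{sym}
\ip{\nabla S_r(\psi)}{i\psi}=0,\qquad \ip{\nabla S_r(\psi)}{\psi_y}=\ve\int a'F(\psi).
\end{equation}

Let us justify \eqref{dF} for $H^1$ solutions, the second formula in \eqref{sym} being then
the definition of its left-hand side. The last two terms of \eqref{F} can be differentiated
directly, since $z$ is $C^1$ in $H^{-1}$ and $\Phi$ is $C^2$ in $H^1$. For the first term,
note that $S_r(\psi)=E_a[u]+\omega M[u]-vP[u]$. The conservation laws and \eqref{dP} give
\[
\frac d{dt}S_r(\psi)=\ve X'\big(\omega'M[\psi]-v'P[\psi]\big)-\ve v\int a'F(\psi)
=\ve X'(\partial_rS_r)(\psi)+\ve\beta\int a'F(\psi).
\]
This is exactly the value given by the chain rule and \eqref{sym}.

We now estimate the four terms of \eqref{dF} with Lemma \ref{L1}. Differentiating \eqref{F2},
\begin{align*}
\partial_r\cF&=\ve^2\ip{\cR_r}z+\omega'M[z]-v'P[z]
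-\int a\,\big[f(\Phi+z)-f(\Phi)-f'(\Phi)z\big]\cdot\Phi_r-D\\
&=-D+O(g\eta^2).
\end{align*}
For the next two terms we use \eqref{sym} and subtract the value at $z=0$, where
$\cG=\ve^2\cR$. By \eqref{L1a} and \eqref{L1c},
\begin{align*}
\ip\cG{i\psi}&=\ve^2\ip\cR{i\Phi}-\ve v\ip{\Phi_r}z=O(\ve g\eta),\\
\ip\cG{\psi_y}&=\ve^2\ip\cR{\Phi_y}+\ve D+\ve\ip{a'f(\Phi)}z-\ve v\ip{i\Phi_r}{z_y}
=\ve D+O(\ve g\eta).
\end{align*}
Finally, \eqref{mod} gives $\ip\cG{\Phi_r}=O(g\eta)$ and $|\alpha|+|\beta|\le K\eta$. When
these expressions are inserted in \eqref{dF}, the two terms $\ve\beta D$ cancel, and the
lemma follows.
\end{proof}

\medskip
\noindent{\bf Final Step. Conclusion.}
Let $H:=K_1\cF+(K_2+1)\ve^4$. Lemma \ref{L2} gives $H\ge\|z\|^2+\ve^4$, so Lemma \ref{L3}
gives $H'\le K\ve gH$. Since $\|z\|\to0$ as $t\to-\infty$, we have
$H(-\infty)=(K_2+1)\ve^4$. Since $X'\ge v_0/2$,
\[
I(t):=\int_{-\infty}^t\ve g\,dt'\le\frac2{v_0}\int_{-\infty}^{r}e^{-\mu|s|}\,ds
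\le K\min(1,e^{\mu r}).
\]
Gronwall's inequality yields $\cF\le K\ve^4(e^{KI}-1)\le K\ve^4\min(1,e^{\mu r})$. By Lemma
\ref{L2} again,
\begin{equation}\label{zb}
\|z(t)\|\le K\ve^2\min(1,e^{\mu r/2})\qquad\hbox{for }t<T^*.
\end{equation}

Suppose that $T^*$ is finite. Then $\theta$ and $X$ have limits at $T^*$ by \eqref{mod}, and
$\|z(T^*)\|\le K\ve^2<\ve$. The implicit function theorem continues them beyond $T^*$, a
contradiction. Hence $T^*=+\infty$. Estimate \eqref{P2a} follows from \eqref{mod} and
\eqref{zb}, and \eqref{P2b} follows from \eqref{zb} and \eqref{L1a}. \qed

\appendix

\section{Proof of Proposition \ref{P1}}\label{A}

Write $u(t,x)=e^{i\omega_0t}e^{\frac i2v_0y}\big(Q(y)+\zeta(t,y)\big)$ with $y=x-v_0t$, and
let $\tilde a(t,y):=a(\ve v_0t+\ve y)$. The norms $\|u-R\|$ and $\|\zeta\|$ are comparable,
and \eqref{aNLS} reads
\begin{equation}\label{eqzeta}
\zeta_t=-i\cL\zeta+iN(t,\zeta),\qquad N(t,\zeta):=\tilde af(Q+\zeta)-f(Q)-f'(Q)\zeta .
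\end{equation}

\subsection{The linear flow}
The operator $-i\cL$ is a bounded perturbation of $i\partial_y^2$ on $H^1$, so it generates a
real-linear group $U(t)$. We recall why, as in \cite{We1},
\begin{equation}\label{lin}
\|U(t)\zeta_0\|\le K(1+|t|)\|\zeta_0\| .
\end{equation}
By density we may take $\zeta_0\in H^3$. Along $\zeta=U(t)\zeta_0$, the quantities
$\ip{\cL\zeta}\zeta$ and $\ip\zeta Q$ are constant, the second because $\cL(iQ)=0$. Write
$\zeta=\zeta^\parallel+\zeta^\perp$, where $\zeta^\parallel$ is the $L^2$-orthogonal
projection onto the real span of $iQ$ and $Q'$. Both quantities are unchanged when $\zeta$ is
replaced by $\zeta^\perp$, so \eqref{We} gives $\|\zeta^\perp(t)\|\le K\|\zeta_0\|$. Then
$\zeta_t=-i\cL\zeta^\perp$ is bounded in $H^{-1}$ by $K\|\zeta_0\|$. Thus
$\|\partial_t\zeta^\parallel\|\le K\|\zeta_0\|$, and \eqref{lin} follows.

\subsection{The nonlinear term}
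We claim that
\begin{equation}\label{fp}
\|f'(Q+\zeta)-f'(Q)\|\le K\|\zeta\|\qquad\hbox{if }\|\zeta\|\le1 .
\end{equation}
The $L^2$ bound holds because $f'$ is locally Lipschitz. With the convention $f''(0)=0$, the
function $f''$ is locally bounded, and almost everywhere
\[
\partial_y\big[f'(Q+\zeta)-f'(Q)\big]=f''(Q+\zeta)\zeta_y+\big[f''(Q+\zeta)-f''(Q)\big]Q' .
\]
Recall that $|Q'|\le Q$. Where $|\zeta|\le Q/2$, the last term is at most
$KQ^{m-3}|\zeta|\,Q\le K|\zeta|$. Elsewhere it is at most $KQ\le2K|\zeta|$. This proves
\eqref{fp}.

By \eqref{ahyp}, $|\tilde a-1|+|\tilde a_y|\le Ke^{4\nu t}e^{|y|/2}$ when $\mu\ve\le\frac12$.
Hence $N(t,0)=(\tilde a-1)f(Q)$ and $(\tilde a-1)f'(Q)$ have $H^1$ norm at most
$Ke^{4\nu t}$. The derivative of $N$ in $\zeta$ is multiplication by
\[
\tilde a\,\big[f'(Q+\zeta)-f'(Q)\big]+(\tilde a-1)f'(Q).
\]
Since $H^1$ is an algebra, we conclude that for $t\le0$ and
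$\|\zeta_1\|,\|\zeta_2\|\le e^{\nu t}$,
\begin{equation}\label{N}
\|N(t,\zeta_1)-N(t,\zeta_2)\|\le Ke^{\nu t}\|\zeta_1-\zeta_2\|,\qquad
\|N(t,\zeta_1)\|\le Ke^{2\nu t}.
\end{equation}

\subsection{The fixed point}
For $T>0$, let $\mathcal B_T$ be the set of $\zeta\in C((-\infty,-T],H^1)$ such that
$\|\zeta(t)\|\le e^{\nu t}$ for all $t\le-T$. It is complete for the distance
$\sup_te^{-\nu t}\|\zeta_1(t)-\zeta_2(t)\|$. Define
\[
\Gamma\zeta(t):=\int_{-\infty}^tU(t-s)\big[iN(s,\zeta(s))\big]\,ds .
\]
We have $\int_{-\infty}^t(1+t-s)e^{2\nu s}\,ds=C_\nu e^{2\nu t}$, where $C_\nu$ depends only
on $\nu$. By \eqref{lin} and \eqref{N}, $\|\Gamma\zeta(t)\|\le KC_\nu e^{2\nu t}$, and
$\Gamma$ has Lipschitz constant at most $KC_\nu e^{-\nu T}$. So $\Gamma$ is a contraction of
$\mathcal B_T$ for every large $T$. Its fixed point solves \eqref{eqzeta} and is
$O(e^{2\nu t})$. The corresponding $u$ extends to a global solution of \eqref{aNLS}.

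Conversely, a solution of \eqref{eqzeta} which is $O(e^{2\nu t})$ belongs to $\mathcal B_T$
for all large $T$. By \eqref{lin}, $U(t-t_1)\zeta(t_1)\to0$ as $t_1\to-\infty$, so Duhamel's
formula gives $\zeta=\Gamma\zeta$. Two such solutions therefore agree on a half-line, and
then for all times by uniqueness for the Cauchy problem. \qed

\end{document}
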